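\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OM}{\Omega}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
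\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[From visibility to plurisubharmonicity]{From Kobayashi visibility to plurisubharmonicity:\\ a quantitative Poletsky theorem and property (P)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kobayashi metric, visibility, Goldilocks domain, property (P), Poletsky disc, $\dbar$-Neumann problem}
\subjclass[2020]{Primary: 32F45, 32U05; Secondary: 32W05, 32E20, 32H40}

\begin{abstract}
Plurisubharmonic functions with large Levi form give lower bounds for the Kobayashi metric, and these bounds give visibility. We reverse this reasoning on bounded pseudoconvex domains with Lipschitz boundary. Every such domain that is a Goldilocks domain has Catlin's property (P). So does every such weak visibility domain whose Kobayashi distance grows at least logarithmically. In particular, the $\dbar$-Neumann operators of these domains are compact. We convert an arbitrary lower bound for the Kobayashi metric, in terms of the boundary distance, into a lower bound for the Levi form of a bounded plurisubharmonic function. The loss is one logarithm, whose exponent is optimal. Power-type bounds for the metric therefore imply subelliptic estimates. The main tool is a quantitative form of Poletsky's theorem: a plurisubharmonic envelope is attained to within $\delta$ by analytic discs $f$ for which the boundary mean of $\log(1+\|f'\|)$ is $O(\log(1/\delta))$.
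\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{S:intro}

For a bounded domain $\OM\subset\C^d$, let $\koba_\OM$ be the Kobayashi distance, $\kappa_\OM$ the Kobayashi--Royden metric, and $\delta_\OM$ the Euclidean distance to $\partial\OM$. Visibility is the requirement that almost-geodesics running between distinct boundary points pass through a fixed compact set. It was introduced in this setting by Bharali--Zimmer \cite{BZ} and developed in \cite{BM,BNT,CMS}, where it yields Wolff--Denjoy theorems and the continuous extension of maps to the boundary. This article asks what visibility forces upon the function theory of $\OM$.

We begin with the definitions. Following Chandel--Maitra--Sarkar \cite{CMS}, for an open set $U$ meeting $\partial\OM$ we put
\[
\MM_{\OM,U}(r):=\sup\big\{1/\kappa_\OM(z;v): z\in\OM\cap U,\ \delta_\OM(z)\le r,\ \|v\|=1\big\},
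\]
and $\MM_\OM:=\MM_{\OM,\C^d}$. We fix a base point $o\in\OM$.

\begin{definition}
A \emph{$(\lambda,\kappa)$-almost-geodesic} is an absolutely continuous curve $\gamma$ in $\OM$ such that $\kappa_\OM(\gamma;\gamma')\le\lambda$ almost everywhere and $\koba_\OM(\gamma(s),\gamma(t))\ge\lambda^{-1}|s-t|-\kappa$ for all $s,t$. We call $\OM$ a \emph{visibility domain} if, for all $\lambda\ge1$, $\kappa>0$ and $p\ne q\in\partial\OM$, some compact subset of $\OM$ meets every $(\lambda,\kappa)$-almost-geodesic whose endpoints are close enough to $p$ and $q$. If this is required for $\lambda=1$ only, $\OM$ is a \emph{weak visibility domain}. Finally, $\OM$ is a \emph{Goldilocks domain} if $\int_0^1\MM_\OM(r)\,dr/r<\infty$ and $\koba_\OM(o,\cdot)\le C+\alpha\log(1/\delta_\OM)$ for some $C,\alpha>0$.
\end{definition}

We write $\LL\Phi(z;v)=\sum\Phi_{z_j\bar z_k}(z)v_j\bar v_k$ for the Levi form. The next notion is due to Catlin \cite{Cat84}; Sibony \cite{Sib87} studied it under the name $B$-regularity.

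\begin{definition}
A compact set $X\subset\C^d$ has \emph{property (P)} if, for each $B>0$, there is a smooth function $\Phi$ near $X$ with $0\le\Phi\le1$ and $\LL\Phi(z;v)\ge B\|v\|^2$ for all $z\in X$ and $v\in\C^d$.
\end{definition}

Goldilocks domains are visibility domains \cite{BZ}. By the Extended Visibility Lemma \cite[Theorem~1.3]{CMS} and its refinement in \cite{BZ2}, the Goldilocks conditions are needed only locally, and only off a closed totally disconnected set. For convex domains there are also direct approaches to visibility; see \cite{BNT,NS}. Without convexity, the usual source of bounds on $\MM_\OM$ is a family of plurisubharmonic (psh) functions with large Levi form. This method goes back to Diederich--Forn{\ae}ss \cite{DF79} and Sibony \cite{Sib81}. For instance, domains of finite type are Goldilocks domains by Cho's estimate \cite{Cho}, which rests on Catlin's construction \cite{Cat87}.

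Much less is known in the opposite direction. A taut weak visibility domain satisfies $\MM_\OM(r)\to0$ \cite[Theorem~6.4]{CMS}. If the boundary is Lipschitz, this excludes analytic discs from it. However, the absence of discs is strictly weaker than property (P) \cite{Sib87}. As far as we know, psh functions with large Levi form have been obtained from the Kobayashi metric only in classes with good local models, such as convex domains \cite{FS,Zim22}, domains with bounded intrinsic geometry \cite{Zim21}, and domains of finite type. Our first theorem needs no such models.

\begin{theorem}\label{T:main}
Let $\OM\subset\C^d$ be a bounded pseudoconvex domain with Lipschitz boundary. Then $\partial\OM$ has property (P) in each of the following cases.
\begin{enumerate}
\item[(a)] $\OM$ is a Goldilocks domain. More generally, there is a closed totally disconnected set $E\subset\partial\OM$ such that every point of $\partial\OM\setminus E$ has a neighbourhood $U$ with
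\begin{equation}\label{E:threshold}
\liminf_{r\to0}\ \MM_{\OM,U}(r)\sqrt{\log(1/r)}=0 .
\end{equation}
\item[(b)] $\OM$ is a weak visibility domain, and $\koba_\OM(o,\cdot)\ge c\log(1/\delta_\OM)-C$ for some $c,C>0$.
\end{enumerate}
\end{theorem}

We do not know whether the growth condition in (b) can be omitted. It does not follow from smoothness and pseudoconvexity, since these do not even imply completeness \cite{Edi}. Part (a) has no such condition. The converse of the theorem is false: there are smooth convex domains that lack visibility and have no discs in the boundary \cite[Section~5]{BNT}, and these have property (P) \cite{Sib87,FS}.

The known consequences of property (P) now apply.

\begin{corollary}\label{C:conseq}
Let $\OM$ be as in Theorem~\ref{T:main}, satisfying (a) or (b).
\begin{enumerate}
\item Every real continuous function on $\partial\OM$ has a continuous extension to $\overline\OM$ that is psh in $\OM$.
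\item The $\dbar$-Neumann operators $N_q$ of $\OM$, $1\le q\le d$, are compact.
\item If $\partial\OM$ is $\mathcal C^\infty$-smooth, the Bergman projection preserves $\mathcal C^\infty(\overline\OM)$, and every proper holomorphic map from $\OM$ onto a smoothly bounded pseudoconvex domain in $\C^d$ extends smoothly to $\overline\OM$.
\end{enumerate}
\end{corollary}

Part (a) of Theorem~\ref{T:main} comes from the following estimate, which assumes nothing about the size of the Kobayashi metric.

\begin{theorem}\label{T:quant}
Let $\OM\subset\C^d$ be a bounded pseudoconvex domain with Lipschitz boundary, let $X\subset\partial\OM$ be compact and nonempty, and let $U\supset X$ be open. There is $C>0$ such that, for every sufficiently small $\delta>0$, there is a smooth psh function $\Phi_\delta$ on a neighbourhood of $\overline\OM$ with $0\le\Phi_\delta\le1$ and
\[
\LL\Phi_\delta(z;v)\ \ge\ \frac{\|v\|^2}{C\,\MM_{\OM,U}(C\delta)^2\,\log(1/\delta)}\qquad\text{whenever }\dist(z,X)\le\delta .
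\]
\end{theorem}

\begin{corollary}\label{C:subell}
Let $\OM\subset\C^d$ be a bounded pseudoconvex domain with Lipschitz boundary, and let $0<\epsilon_0\le1/2$. The following are equivalent.
\begin{enumerate}
\item For each $\epsilon\in(0,\epsilon_0)$ there is $c>0$ with $\kappa_\OM(z;v)\ge c\,\delta_\OM(z)^{-\epsilon}\|v\|$ for all $z,v$.
\item For each $\epsilon\in(0,\epsilon_0)$ there are $c>0$ and a bounded psh function $\Phi$ on $\OM$ with $i\partial\dbar\Phi\ge c\,\delta_\OM^{-2\epsilon}\,i\partial\dbar\|z\|^2$ as currents.
\end{enumerate}
If they hold, the $\dbar$-Neumann problem on $\OM$ satisfies a subelliptic estimate of every order $\epsilon<\epsilon_0$.
\end{corollary}

The new implication here is (1)$\Rightarrow$(2). The next result shows that the power of the logarithm cannot be lowered, either in \eqref{E:threshold} or in Theorem~\ref{T:quant}.

\begin{proposition}\label{P:example}
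There is a $\mathcal C^\infty$-smoothly bounded pseudoconvex domain $\OM\subset\C^2$ whose boundary does not have property (P), although for small $r$
\[
\MM_\OM(r)\le C\big(\log(1/r)\big)^{-1/2}\big(\log\log(1/r)\big)^{3/2}.
\]
\end{proposition}

Let us explain the difficulty behind these results. By Poletsky's theorem (Result~\ref{R:Pol}), a shortage of psh functions is always witnessed by analytic discs. The standard proofs give no control on the derivatives of those discs. A Poletsky disc may be nearly constant on a huge Poincar\'e ball, and then it says nothing useful about the Kobayashi metric. Hulls without analytic structure \cite{Wer} show that such degeneration does occur. Our central result limits its rate.

Call a bounded domain $G$ \emph{uniformly starlike about $0$} if there is $r_0>0$ such that every segment from a point of $G$ to a point of the ball $B(0,r_0)$ lies in $G$. A \emph{closed disc in $G$} is a map $f$, holomorphic near the closed unit disc $\overline\D$, with $f(\overline\D)\subset G$. Let $m$ be normalized arc length on $\T=\partial\D$.

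\begin{theorem}[Quantitative Poletsky Theorem]\label{T:QP}
Let $G\subset\C^d$ be a bounded pseudoconvex domain that is uniformly starlike about $0$. There is $C=C(G)$ with the following property. Let $0<\delta\le1/2$, let $h:\C^d\to[0,1]$ be $\delta^{-1}$-Lipschitz, and let $g$ be a closed disc in $G$. Then there is a closed disc $f$ in $(1+\delta)G$ with $f(0)=g(0)$ such that
\[
\int_\T h\circ f\,dm\le\int_\T h\circ g\,dm+\delta
\qquad\text{and}\qquad
\int_\T\log\big(1+\|f'\|\big)\,dm\le C\log\frac1\delta .
\]
\end{theorem}

The essential point is that $C$ does not depend on $g$. To prove the theorem, we minimize the Poisson functional plus a small multiple of the area, minus a small multiple of $\|f'(0)\|^2$. We then sum the second variation over a unitary frame adapted to the minimizer. In this sum, the terms coming from the area reduce to a winding number.

Several ideas here have earlier sources. Stationary discs, and the use of matrix factorization along them, come from Lempert's work \cite{Lem}; see also \cite{Don}. The principle that a curve whose normal bundle has large degree must move is familiar from Mori \cite{Mori}. Testing a second variation on holomorphic sections is the method of Siu--Yau \cite{SY} and Micallef--Moore \cite{MiMo}. A compact counterpart of the passage from hyperbolicity to positivity is Kobayashi's ampleness conjecture, whose proof was recently announced in \cite{OAI}. That announcement encouraged us to look for a variational argument, but we use no result from it.

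The article is organized as follows. Section~\ref{S:prelims} lists the results that we quote and constructs a barrier for starlike domains. Theorem~\ref{T:QP} is proved in Section~\ref{S:discs}. Theorems~\ref{T:main} and~\ref{T:quant} and their corollaries are proved in Section~\ref{S:appl}. Section~\ref{S:example} contains the example.

\section{Preliminaries}\label{S:prelims}

We write $\ip vw=\sum v_j\bar w_j$ and $\Delta\varphi=\sum\varphi_{z_j\bar z_j}$, and we normalize $\kappa_\D(\zeta;v)=|v|/(1-|\zeta|^2)$. An integral written without domain or measure is taken over $\T$ with respect to $m$. We denote by $\Al$ the class of scalar-, vector- or matrix-valued functions that are holomorphic on $\D$ and $\mathcal C^\infty$-smooth on $\overline\D$. For a function $u$ on $\T$ with Fourier coefficients $\hat u(j)$, put
\[
Du:=-i\partial_\theta u=\sum j\hat u(j)\zeta^j,\qquad
|D|u:=\sum|j|\hat u(j)\zeta^j,\qquad
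\EE(u):=\sum|j|\,\|\hat u(j)\|^2,
\]
where $\zeta=e^{i\theta}$. The operator $D$ is symmetric, obeys the Leibniz rule, and satisfies $D\bar u=-\overline{Du}$. Also $\EE(u)\le\|u\|_{L^2}\|Du\|_{L^2}$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{result}[Poletsky \cite{Pol}; see also \cite{BS}]\label{R:Pol}
Let $G\subset\C^d$ be a domain and $h:G\to[0,1]$ a continuous function. Then
\[
z\longmapsto\inf\Big\{\int h\circ g:\ g\text{ is a closed disc in }G,\ g(0)=z\Big\}
\]
is a psh function on $G$. It lies between $0$ and $h$.
\end{result}

\begin{result}[Harrington \cite{Har}]\label{R:Har}
On a bounded pseudoconvex domain $\OM$ with Lipschitz boundary, there is a continuous psh function $\psi$ such that $C^{-1}\delta_\OM^{\eta}\le-\psi\le C\delta_\OM^{\eta}$ for some $\eta,C>0$.
\end{result}

\begin{result}[{\cite[Proposition~3.1]{CMS}}]\label{R:Gromov}
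If $\OM$ is a weak visibility domain and $p\ne q\in\partial\OM$, then
\[
\limsup_{(x,y)\to(p,q)}\big(\koba_\OM(o,x)+\koba_\OM(o,y)-\koba_\OM(x,y)\big)<\infty .
\]
\end{result}

\begin{result}[{Sibony \cite[Proposition~1.9]{Sib87}}]\label{R:union}
A compact set that is a countable union of compact sets with property (P) has property (P).
\end{result}

We also need four classical facts about the circle.

\begin{result}\label{R:circle}
\begin{enumerate}
\item \emph{(Factorization; see \cite[Theorem~8.1.1]{PS}.)} A smooth positive definite matrix function on $\T$ equals $\gamma^*\gamma$ for some matrix function $\gamma$ with $\gamma,\gamma^{-1}\in\Al$.
\item \emph{(Lebedev--Milin; see \cite[Section~5.1]{Dur}.)} If $u$ is holomorphic on $\D$, $u(0)=0$ and $\EE(u)<\infty$, then $\int|e^u|^2\le e^{\EE(u)}$.
\item \emph{(Douglas.)} If $u,v$ are real Lipschitz functions on $\T$, then
\[
\int u\,|D|v=\iint\frac{(u(\zeta)-u(\xi))(v(\zeta)-v(\xi))}{|\zeta-\xi|^2}\,dm(\zeta)\,dm(\xi).
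\]
\item \emph{(Hardy--Littlewood.)} If $v\ge0$ is continuous on $\overline\D$ and subharmonic in $\D$, then, with an absolute constant $C$,
\[
m\Big\{\xi\in\T:\sup_{0\le\rho\le1}v(\rho\xi)>t\Big\}\le\frac Ct\int v\qquad(t>0).
\]
\end{enumerate}
\end{result}

Now let $G\subset B(0,R_0)$ be uniformly starlike about $0$, with radius $r_0$. Let $\mu(z):=\inf\{t>0:z\in tG\}$, so that $tG=\{\mu<t\}$ and $\mu(z)\ge\|z\|/R_0$. If $z\in tG$ and $\|v\|<sr_0$, then $z+v\in(t+s)G$. Hence $\mu$ is $r_0^{-1}$-Lipschitz, and
\begin{equation}\label{E:gauge}
r_0(t-\mu(z))\le\dist\big(z,\partial(tG)\big)\le R_0(t-\mu(z))\qquad(z\in tG).
\end{equation}
The upper bound is obtained by moving radially from $z$.

The following lemma allows us to replace the constraint that a disc lie in $G$ by a penalty on its boundary values.

\begin{lemma}\label{L:barrier}
Suppose that $G$ is also pseudoconvex. There is $C=C(G)$ such that, for every $N>0$, some continuous psh function $u$ on $\C^d$ satisfies $e^{N\mu}\le u\le Ce^{N\mu}$. Consequently, for every $\C^d$-valued $F\in\Al$,
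\begin{equation}\label{E:interior}
e^{N\mu(F(\zeta))}\le\frac{2C}{1-|\zeta|}\int e^{N\mu\circ F}\qquad(\zeta\in\D).
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\log(R_0/r_0)\ge0$ and $x_0=e^{2+b}$. Fix $a$ with $e^a>2(2+b)$, and put $\tau=a/N$. For $z\in tG$ define
\[
u_t(z)=e^{Nt}\Big(2+\log\frac{R_0\tau}{\dist(z,\partial(tG))}\Big).
\]
This is jointly continuous in $(t,z)$, and it is psh in $z$ since $tG$ is pseudoconvex. With $x=(t-\mu(z))/\tau$, \eqref{E:gauge} gives
\[
e^{ax}(2-\log x)\le e^{-N\mu(z)}u_t(z)\le e^{ax}(2+b-\log x).
\]
The middle term is at least $e^{3a}/2$ when $x=3$. It is less than $e^{3a}/2$ when $1\le x\le2$, and it is at most $0$ when $x\ge x_0$. So the supremum
\[
u(z):=\sup\{u_t(z):t\ge\mu(z)+\tau\}
\]
is attained with $2\le x\le x_0$, and $e^{N\mu}\le u\le(2+b)e^{ax_0}e^{N\mu}$.

If $|\mu(z)-\mu(z_1)|<\tau/2$, then $u(z)$ is also the supremum of $u_t(z)$ over the fixed interval $\mu(z_1)+3\tau/2\le t\le\mu(z_1)+(x_0+1)\tau$. Hence $u$ is continuous and psh. To obtain \eqref{E:interior}, majorize $u\circ F$ by its Poisson integral.
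\end{proof}

\section{A variational problem and the Quantitative Poletsky Theorem}\label{S:discs}

\subsection{An a priori estimate for minimizing discs}

In the estimate below, no negative power of the regularizing parameter $\varepsilon$ appears. This will let us compete with an arbitrary disc.

\begin{theorem}\label{T:var}
Let $z_0\in\C^d$ and $A,\varepsilon>0$. Let $\varphi\ge0$ be a smooth function on $\C^d$ such that, for some $C$,
\[
\varphi(z)\ge A\|z-z_0\|^2-C,\qquad \varphi(z)+\|\nabla\varphi(z)\|\le Ce^{C\|z\|}.
\]
Then the functional
\[
J(f):=\int\varphi\circ f+\varepsilon\,\EE(f)-A\|f'(0)\|^2
\]
has a minimizer among holomorphic maps $f:\D\to\C^d$ with $f(0)=z_0$ and $\EE(f)<\infty$. Every minimizer $f$ belongs to $\Al$. If it is not constant, then $f'$ has no zero on $\overline\D$, and
\begin{equation}\label{E:apriori}
\int\log\Big(1+\frac{\|f'\|}{\|f'(0)\|}\Big)\le d\,\log\big(1+\sqrt\Lambda\big),
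\qquad\Lambda:=\frac1A\Big(\int(\Delta\varphi)\circ f+d\,\varepsilon\Big).
\end{equation}
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1.} \emph{Existence and smoothness.}
Apply Result~\ref{R:circle}(2) to real and imaginary multiples of the components of $f-z_0$. It shows that $e^{p\|f\|}$ is integrable on $\T$ for every admissible $f$ and every $p$. So $J$ is finite. Since $\|f'(0)\|^2\le\int\|f-z_0\|^2$, we have $J\ge\varepsilon\EE-C$. A minimizing sequence thus has bounded $\EE$, and a subsequence converges in $L^2(\T)$ and almost everywhere. By Fatou's lemma its limit is a minimizer.

Let $f$ be any minimizer, and write $\varphi_{\bar z}=(\varphi_{\bar z_1},\dots,\varphi_{\bar z_d})$. Then $\varphi_{\bar z}\circ f\in L^2(\T)$. By dominated convergence we may differentiate $J$ in the directions $\zeta^jv$, where $v\in\C^d$. This gives
\begin{equation}\label{E:EL}
\widehat{\varphi_{\bar z}\circ f}(j)+\varepsilon j\hat f(j)=0\qquad(j\ge2).
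\end{equation}
Hence $f\in W^{1,2}(\T)$. If $f\in W^{n,2}(\T)$ with $n\ge1$, then $\varphi_{\bar z}\circ f\in W^{n,2}(\T)$, and \eqref{E:EL} gives $f\in W^{n+1,2}(\T)$. So $f\in\Al$.

\smallskip
\noindent\textbf{Step 2.} \emph{A stability inequality.}
Put $y:=\partial_\theta f=i\zeta f'\in\Al$. On $\T$ define
\[
\LL(v,w)=\sum\varphi_{z_j\bar z_l}(f)\,v_j\bar w_l,\qquad
\QQ(v,w)=\sum\varphi_{z_jz_l}(f)\,v_jw_l .
\]
Let $V\in\Al$ be $\C^d$-valued and $k\in\Al$ be scalar, with $V(0)=0$ and $k(0)=0$. Put $s:=V-\bar ky$ on $\T$. We claim that
\begin{equation}\label{E:stab}
A\|V'(0)\|^2\le\int\LL(s,s)+\varepsilon\int\ip{Ds}{s}+2\varepsilon\re\int\ip{s}{(D\bar k)y}.
\end{equation}

The smooth function $\C\ni t\mapsto J(f+tV+\bar t\,ky)$ has a minimum at $0$, so its Laplacian there is nonnegative. Since $(ky)'(0)=0$, this says
\begin{equation}\label{E:second}
A\|V'(0)\|^2\le\int\big[\LL(V,V)+\LL(ky,ky)+2\re\QQ(V,ky)\big]+\varepsilon\big[\EE(V)+\EE(ky)\big].
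\end{equation}
By \eqref{E:EL}, the Fourier coefficients of $\partial_\theta(\varphi_{\bar z}\circ f)+\varepsilon Dy$ of index at least $2$ vanish. This function is therefore orthogonal to $kV$, which vanishes to second order at $0$. By the chain rule,
\[
\int\big[\QQ(kV,y)+\LL(kV,y)+\varepsilon\ip{kV}{Dy}\big]=0 .
\]
We use this identity to eliminate $\QQ$ from \eqref{E:second}. As $\LL(kV,y)=\LL(V,\bar ky)$ and $\LL(ky,ky)=\LL(\bar ky,\bar ky)$, we get
\[
A\|V'(0)\|^2\le\int\LL(s,s)+\varepsilon I,\qquad
I:=\EE(V)+\EE(ky)-2\re\int\ip{V}{\bar kDy}.
\]
On the other hand,
\[
\int\ip{Ds}s=\EE(V)-2\re\int\ip{V}{\bar kDy+(D\bar k)y}+\int\ip{D(\bar ky)}{\bar ky}.
\]
Moreover $\EE(ky)=\int\ip{D(ky)}{ky}$, and
\[
\ip{D(ky)}{ky}-\ip{D(\bar ky)}{\bar ky}=\|y\|^2(\bar kDk-kD\bar k)=-2\re\ip{\bar ky}{(D\bar k)y}.
\]
Thus $I-\int\ip{Ds}s=2\re\int\ip{s}{(D\bar k)y}$, which proves \eqref{E:stab}.

\smallskip
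\noindent\textbf{Step 3.} \emph{Tangential variations.}
For every smooth $\sigma\ge0$ on $\T$ we claim that
\begin{equation}\label{E:tang}
A\|f'(0)\|^2\Big(\int\sigma\Big)^2\le\int\LL(\sigma y,\sigma y)+\varepsilon\int\ip{D(\sigma y)}{\sigma y}+\varepsilon\,\EE\big(\sigma\|y\|\big).
\end{equation}
Split the Fourier series of $\sigma$ as $\sigma=p-\bar k$, with $p,k\in\Al$ and $k(0)=0$. Take $V=py$ in \eqref{E:stab}. Then $s=\sigma y$ and $V'(0)=if'(0)\int\sigma$. As $\sigma$ is real, $2\re D\bar k=|D|\sigma$. So the last term of \eqref{E:stab} is $\varepsilon\int\sigma\|y\|^2\,|D|\sigma$. For $\alpha,\beta\ge0$ and real $a,b$,
\[
(\alpha a^2-\beta b^2)(\alpha-\beta)=(\alpha a-\beta b)^2-\alpha\beta(a-b)^2\le(\alpha a-\beta b)^2 .
\]
Result~\ref{R:circle}(3) now gives $\int\sigma\|y\|^2\,|D|\sigma\le\EE(\sigma\|y\|)$, and \eqref{E:tang} follows.

\smallskip
\noindent\textbf{Step 4.} \emph{A nonconstant minimizer is an immersion of $\overline\D$.}
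By \eqref{E:stab}, $s\equiv0$ forces $V'(0)=0$. If $y$ vanished to order $n\ge2$ at $0$, the choice $k=\zeta^{n-1}$, $V=\zeta^{1-n}y$ would contradict this. So $f'(0)\ne0$. If $f'(b)=0$ with $0<|b|<1$, take
\[
k=\frac{\bar b\zeta}{1-\bar b\zeta},\qquad V=\frac{b\,y}{\zeta-b}.
\]
Then $s\equiv0$ and $V'(0)=-y'(0)\neq0$, again a contradiction.

Suppose that $f'(e^{i\theta_0})=0$, so that $\|y(e^{i\theta})\|\le C|\theta-\theta_0|$. In this paragraph constants may depend on $f$. Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in $(1,2)$. Put $\sigma_j=2^j\chi(2^j(\theta-\theta_0))$ and $\sigma=\sigma_1+\dots+\sigma_n$. The $\sigma_j$ have disjoint supports and equal integrals. Each of the functions $\sigma_jy$ and $\sigma_j\|y\|$ has $L^2$-norm at most $C2^{-j/2}$, and its derivative has $L^2$-norm at most $C2^{j/2}$. The form in Result~\ref{R:circle}(3) is nonpositive on a pair of nonnegative functions with disjoint supports. Hence
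\[
\EE(\sigma\|y\|)\le\sum_j\EE(\sigma_j\|y\|)\le Cn .
\]
The whole right side of \eqref{E:tang} is therefore at most $Cn$, whereas the left side is $cn^2$. This is impossible for large $n$.

\smallskip
\noindent\textbf{Step 5.} \emph{Normal variations.}
(If $d=1$, put $H=f'$ and go to Step~6.) The components of $f'$ have no common zero on $\overline\D$, so they generate the unit ideal of the disc algebra. By approximation, there are polynomials $\ell_1,\dots,\ell_d$ such that $\sum\ell_jf_j'$ has no zero on $\overline\D$. After dividing by their greatest common divisor, we may take them to be coprime. The kernel of $(\ell_1,\dots,\ell_d):\C[\zeta]^d\to\C[\zeta]$ is then a free direct summand. If $b_2,\dots,b_d$ is a basis of it, the function
\[
H:=\det(f',b_2,\dots,b_d)\in\Al
\]
has no zero on $\overline\D$.

On $\T$, let $b_j^\perp$ be the component of $b_j$ orthogonal to $f'$. Factor the Gram matrix of the $b_j^\perp$ as $\gamma^*\gamma$, using Result~\ref{R:circle}(1), and replace $(b_2,\dots,b_d)$ by $(b_2,\dots,b_d)\gamma^{-1}$. Now $b_j\in\Al$, the new $H$ still has no zero on $\overline\D$, and the $b_j^\perp$ are orthonormal on $\T$. In particular $|H|=\|f'\|$ on $\T$.

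Write $\zeta b_j=\zeta b_j^\perp+\tau_jy$ on $\T$. Split the smooth function $\tau_j$ as $p_j+\bar k_j$, with $p_j,k_j\in\Al$ and $k_j(0)=0$. Put $V_j=\zeta b_j-p_jy$. Then
\[
s_j:=V_j-\bar k_jy=\zeta b_j^\perp
\]
is pointwise orthogonal to $y$. So the last term in \eqref{E:stab} vanishes, and
\begin{equation}\label{E:normal}
A\|V_j'(0)\|^2\le\int\LL(s_j,s_j)+\varepsilon\int\ip{Ds_j}{s_j}\qquad(2\le j\le d).
\end{equation}
Since $V_j'(0)-b_j(0)$ is a multiple of $f'(0)$, Hadamard's inequality gives
\begin{equation}\label{E:Had}
|H(0)|\le\|f'(0)\|\prod_{j=2}^d\|V_j'(0)\| .
\end{equation}

\smallskip
\noindent\textbf{Step 6.} \emph{Summation over the frame.}
Put $s_1=y/\|y\|$. The matrix $S$ with columns $s_1,\dots,s_d$ is unitary on $\T$, and $\det S=i\zeta^dH/\|f'\|$. As $H$ has no zero on $\overline\D$, the winding number of $\det S$ is $d$. Therefore
\[
\sum_{j=1}^d\LL(s_j,s_j)=(\Delta\varphi)\circ f,\qquad
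\sum_{j=1}^d\int\ip{Ds_j}{s_j}=\int\operatorname{tr}(S^{-1}DS)=\int\frac{D\det S}{\det S}=d .
\]
Apply \eqref{E:tang} with $\sigma=1/\|y\|$; its last term is then $\varepsilon\EE(1)=0$. Adding the inequalities \eqref{E:normal}, and writing $w=\|f'\|/\|f'(0)\|$, we obtain
\[
\Big(\int\frac1w\Big)^2+\sum_{j=2}^d\|V_j'(0)\|^2\le\Lambda .
\]
Since $\log|H|$ is harmonic, \eqref{E:Had} now yields
\[
\int\log w=\log\frac{|H(0)|}{\|f'(0)\|}\le(d-1)\log\sqrt\Lambda .
\]
Jensen's inequality yields $\int\log(1+1/w)\le\log(1+\sqrt\Lambda)$. The sum of the last two estimates gives \eqref{E:apriori}.
\end{proof}

\subsection{The proof of Theorem~\ref{T:QP}}

\begin{proof}
Constants in this proof depend only on $G$. It suffices to treat $\delta\le\delta_0(G)$, since for larger $\delta$ we may use the disc obtained for $\delta_0$.

Put $N=\delta^{-3}$ and $z_0=g(0)$. Let $\tilde\mu$ and $\tilde h$ be the mollifications of $\mu$ and $h$ at scale $1/N$. Then
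\[
|\tilde\mu-\mu|\le\frac CN,\quad\|\nabla\tilde\mu\|\le C,\quad\|\nabla^2\tilde\mu\|\le CN,\quad|\tilde h-h|\le\delta^2,\quad\|\nabla^2\tilde h\|\le CN^2 .
\]
Define
\[
\beta=\exp\big(N(\tilde\mu-1-\delta/2)\big),\qquad\varphi=\tilde h+\beta .
\]
The function $\beta$ is within a constant factor of $\exp(N(\mu-1-\delta/2))$. Hence, for small $\delta$,
\begin{equation}\label{E:beta}
\beta\le\delta^2\ \text{ on }G,\qquad\|z-z_0\|^2\le C_1(1+\beta(z)),\qquad\Delta\varphi\le CN^2(1+\beta).
\end{equation}
Let $A=\delta^2$, and choose $\varepsilon\in(0,1)$ with $\varepsilon\EE(g)\le\delta^2$. For small $\delta$, Theorem~\ref{T:var} applies and provides a minimizer $F\in\Al$.

Put $I=\int\beta\circ F$. By \eqref{E:beta}, $\|F'(0)\|^2\le C_1(1+I)$. So $J(F)\le J(g)$ implies
\[
\int\tilde h\circ F+I\le\int\tilde h\circ g+2\delta^2+C_1\delta^2(1+I).
\]
For small $\delta$ it follows that $I\le2$, that $\|F'(0)\|\le C$, and that
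\begin{equation}\label{E:hF}
\int h\circ F\le\int h\circ g+C\delta^2 .
\end{equation}
Also $\Lambda\le C\delta^{-8}$ by \eqref{E:beta}. Thus \eqref{E:apriori} gives
\begin{equation}\label{E:logF}
\int\log(1+\|F'\|)\le C\log(1/\delta),
\end{equation}
an inequality that is trivial if $F$ is constant.

Define $r$ by $1-r=e^{-N\delta/4}=e^{-1/(4\delta^2)}$, and put $f(\zeta)=F(r\zeta)$. By \eqref{E:interior}, for $|\zeta|\le r$,
\[
\exp\big(N(\mu(F(\zeta))-1-\delta/2)\big)\le\frac{CI}{1-r}\le Ce^{N\delta/4}.
\]
So $\mu\circ f\le1+3\delta/4+C/N<1+\delta$, and $f$ is a closed disc in $(1+\delta)G$. As $\log(1+\|F'\|)$ is subharmonic, \eqref{E:logF} holds for $f$ too.

Finally, apply Result~\ref{R:circle}(4) to $\log(1+\|F'\|)$ with $t=1/(8\delta^2)$. Outside a set of $\xi\in\T$ of measure at most $C\delta^2\log(1/\delta)$, we get
\[
\|F(\xi)-f(\xi)\|\le(1-r)e^{t}=e^{-1/(8\delta^2)}.
\]
With \eqref{E:hF}, this gives $\int h\circ f\le\int h\circ g+C\delta^2\log(1/\delta)$. The error is at most $\delta$ when $\delta$ is small.
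\end{proof}

\section{From Kobayashi geometry to plurisubharmonic functions}\label{S:appl}

Throughout this section, $\OM\subset\C^d$ is a bounded pseudoconvex domain with Lipschitz boundary, and $\psi$ is the function in Result~\ref{R:Har}.

\subsection{A dichotomy}

At each scale, there is either a psh function with large Levi form or a disc that travels far in Poincar\'e time $O(\log(1/\delta))$.

\begin{proposition}\label{P:dich}
Let $X\subset\partial\OM$ be compact and nonempty, and let $U\supset X$ be open. There are $C_0\ge1$ and $\rho_0>0$ such that, for all sufficiently small $\delta$ and all $R\in[C_0\delta,\rho_0]$, at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a smooth psh function $\Phi$ near $\overline\OM$ with $0\le\Phi\le1$ and $\LL\Phi(z;v)\ge\|v\|^2/(C_0R^2)$ whenever $\dist(z,X)\le\delta$.
\item[(ii)] There is a closed disc $f$ in $\OM\cap U$ such that $\delta_\OM(f(0))\le C_0\delta$ and, with $r=1-\delta^{C_0}$,
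\[
m\big\{\xi\in\T:\|f(r\xi)-f(0)\|\ge R/8\big\}\ge1/8 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Near any point of $X$, the domain $\OM$ is the region above a Lipschitz graph. Its intersection with a suitable convex cylinder $Q\subset U$, much taller than it is wide, is therefore pseudoconvex and uniformly starlike about one of its points. Choose finitely many such cylinders and $\rho_0>0$ so that every ball $B(a,2\rho_0)$, $a\in X$, lies in one of them. The constants $C$ and $C_2$ below do not depend on $C_0$, which we take to be large. We assume that (ii) fails and prove (i).

Put $\OM^\delta=\{z:\dist(z,\overline\OM)<2\delta\}$. Fix $a\in X$ and the corresponding $G=\OM\cap Q$. Translate so that $G$ is uniformly starlike about $0$, with radius $r_0$. Put $t=1+2\delta/r_0$, which is at most $2$ for small $\delta$. Each point of $\OM^\delta\cap B(a,R)$ is within $2\delta$ of $G$, and so lies in $tG$. Let
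\[
h(z)=\max\{0,\,1-\|z-a\|^2/R^2\},
\]
and let $u_a$ be the psh function on $tG$ associated with $h$ by Result~\ref{R:Pol}. We claim that
\begin{equation}\label{E:claim}
u_a>1/2\quad\text{on}\quad S_a:=\{z:\|z-a\|<R/4,\ \dist(z,X)<2\delta\}.
\end{equation}

Let $z\in S_a$, and let $g$ be a closed disc in $tG$ with $g(0)=z$. The function $h(t\,\cdot)$ has Lipschitz constant at most $4/R\le1/\delta$. Apply Theorem~\ref{T:QP} to it and to $g/t$, and dilate the result by $t$. We obtain a closed disc $F$ in $(1+\delta)tG$ with
\[
F(0)=z,\qquad\int h\circ F\le\int h\circ g+\delta,\qquad\int\log(1+\|F'\|)\le C\log(1/\delta).
\]
By Result~\ref{R:circle}(4), there is $C_2$ such that $\sup_\rho\|F'(\rho\xi)\|\le\delta^{-C_2}$ outside a set of $\xi$ of measure at most $1/16$. If $C_0\ge C_2+1$, then $\|F(\xi)-F(r\xi)\|\le\delta$ outside that set.

The map $f=F/((1+\delta)t)$ is a closed disc in $G\subset\OM\cap U$, and $\|f-F\|\le C\delta$ on $\overline\D$. In particular $\delta_\OM(f(0))\le C\delta\le C_0\delta$. Since (ii) fails, outside a set of measure at most $3/16$ we have
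\[
\|F(\xi)-a\|\le R/4+R/8+C\delta\le R/2 .
\]
At such points $h(F(\xi))\ge3/4$. Hence $\int h\circ g\ge\frac34\cdot\frac{13}{16}-\delta\ge\frac9{16}$ for small $\delta$. This proves \eqref{E:claim}.

We patch the $u_a$ in the manner of \cite{Cat87}. On $\OM^\delta\cap B(a,R)$ put
\[
v_a(z)=\max\Big\{0,\ u_a(z)+\frac{\|z-a\|^2}{4R^2}-\frac12\Big\}.
\]
As $u_a\le h$, the second entry is at most $\frac12-\frac34\|z-a\|^2/R^2$. So $0\le v_a\le1/2$, and $v_a$ vanishes near $\partial B(a,R)$. Its extension by zero is psh on $\OM^\delta$. By \eqref{E:claim}, $v_a-\|z\|^2/(4R^2)$ is psh on $S_a$.

Let $a$ range over a maximal $R/8$-separated subset of $X$. Since $2\delta\le R/8$, the sets $S_a$ cover $\{\dist(\cdot,X)<2\delta\}$. No point lies in more than $17^{2d}$ of the balls $B(a,R)$. The mollification of $17^{-2d}\sum_av_a$ at scale $\delta/2$ therefore satisfies (i).
\end{proof}

\subsection{The proofs of Theorem~\ref{T:quant} and Theorem~\ref{T:main}}

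\begin{proof}[The proof of Theorem~\ref{T:quant}]
Suppose that $f$ is as in (ii) of Proposition~\ref{P:dich}; we bound $R$ from above. Put $\lambda=-16\psi(f(0))>0$. By Result~\ref{R:Har}, there is a constant $C_3\ge1$ such that $\delta_\OM\le C_3\delta$ on $\{-\psi<\lambda\}$. Put $M=\MM_{\OM,U}(C_3\delta)$. Then
\begin{equation}\label{E:speed}
\|f'(\zeta)\|\le\frac{M}{1-|\zeta|^2}\qquad\text{wherever }-\psi(f(\zeta))<\lambda .
\end{equation}
On $\{|\zeta|\le r\}$ consider the continuous function
\[
\Theta(\zeta)=\min\bigg\{1,\ \frac{64}{R^2}\Big(\|f(\zeta)-f(0)\|^2+M^2\log\frac{1-|\zeta|^2}{1-r^2}\Big)-\frac{\psi(f(\zeta))}{\lambda}\bigg\}.
\]
The expression in parentheses is nonnegative, and its $\partial_\zeta\partial_{\bar\zeta}$-derivative is $\|f'\|^2-M^2(1-|\zeta|^2)^{-2}$. On the open set $\{\Theta<1\}$ we have $-\psi\circ f<\lambda$, so $\Theta$ is superharmonic there by \eqref{E:speed}. At all other points $\Theta$ takes its largest possible value. Hence $\Theta$ is superharmonic on $\{|\zeta|<r\}$, and
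\[
\frac18\le\int_\T\Theta(r\xi)\,dm(\xi)\le\Theta(0)\le\frac{64M^2}{R^2}\,C_0\log\frac1\delta+\frac1{16}.
\]
Thus (ii) implies $R^2\le2^{10}C_0M^2\log(1/\delta)$.

Now take $R=2^6C_0M\sqrt{\log(1/\delta)}$. Since $\kappa_\OM(z;v)\le\|v\|/\delta_\OM(z)$, we have $M\ge\delta$ for small $\delta$, and so $R\ge C_0\delta$. If $R\le\rho_0$, then (ii) is impossible, and (i) supplies $\Phi_\delta$. If $R>\rho_0$, a fixed small multiple of $\|z\|^2$ will do.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:main}]
\textbf{(a)} The function $\MM_\OM$ is nondecreasing. For a Goldilocks domain it follows that
\[
\tfrac12\,\MM_\OM(r)\log(1/r)\le\int_r^{\sqrt r}\MM_\OM(t)\,\frac{dt}t\longrightarrow0\qquad(r\to0).
\]
So \eqref{E:threshold} holds with $U=\C^d$, and it remains to treat the general hypothesis.

If $U$ satisfies \eqref{E:threshold}, Theorem~\ref{T:quant} shows that every compact subset of $\partial\OM\cap U$ has property (P). Countably many such compact sets cover $\partial\OM\setminus E$. The set $E$ also has property (P). Indeed, it can be covered by finitely many disjoint open sets of diameter less than $B^{-1/2}$, and on each of them we may take $B\|z-a\|^2$, with $a$ a point of that set. Result~\ref{R:union} finishes the proof.

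\smallskip
\noindent\textbf{(b)} Suppose that $\partial\OM$ does not have property (P). Apply Proposition~\ref{P:dich} with $X=\partial\OM$ and $U=\C^d$. There is a fixed $R\in(0,\rho_0]$ for which (i) fails for every $\delta$. So, for every small $\delta$, there is a disc $f$ as in (ii).

Fix an integer $n>C_0/c$, where $c$ is the constant in the hypothesis. Divide $[0,r]$ by points $0=t_0<\dots<t_n=r$ into intervals of equal Poincar\'e length. For small $\delta$ this length is
\[
\frac1{2n}\log\frac{1+r}{1-r}\le\frac{C_0}{n}\log\frac1\delta\le c\log\frac1\delta .
\]
Since $-\psi\circ f$ is positive and superharmonic,
\[
m\big\{\xi:-\psi(f(t_j\xi))>-16n\,\psi(f(0))\big\}\le\frac1{16n}\qquad(1\le j\le n).
\]
Choose $\xi$ in the set appearing in (ii) but in none of these $n$ sets. By Result~\ref{R:Har}, $\delta_\OM(f(t_j\xi))\le C\delta$ for $0\le j\le n$, with $C$ independent of $\delta$. Two consecutive points among the $f(t_j\xi)$, say $x_\delta$ and $y_\delta$, satisfy
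\[
\|x_\delta-y_\delta\|\ge\frac R{8n},\qquad\koba_\OM(x_\delta,y_\delta)\le c\log\frac1\delta .
\]
By the growth hypothesis,
\[
\koba_\OM(o,x_\delta)+\koba_\OM(o,y_\delta)-\koba_\OM(x_\delta,y_\delta)\ge c\log(1/\delta)-C\longrightarrow\infty .
\]
Along a sequence $\delta\to0$, the points $x_\delta$ and $y_\delta$ converge to distinct boundary points. This contradicts Result~\ref{R:Gromov}.
\end{proof}

\subsection{The proofs of the corollaries}

\begin{proof}[The proof of Corollary~\ref{C:conseq}]
By Result~\ref{R:Har}, $\OM$ is hyperconvex. A hyperconvex domain whose boundary has property (P) satisfies (1), by \cite[Th\'eor\`eme~2.1]{Sib87}. On any bounded pseudoconvex domain, property (P) of the boundary implies compactness of each $N_q$ \cite{Cat84,Str97}; this is (2). If the boundary is smooth, compactness gives global regularity \cite{KN}, so the Bergman projection preserves $\mathcal C^\infty(\overline\OM)$. Proper holomorphic maps from such a domain onto a smoothly bounded pseudoconvex domain extend smoothly, by \cite{BC,DF82}.
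\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:subell}]
Assume (1), and let $\epsilon<\epsilon_1<\epsilon_0$. Then $\MM_\OM(r)\le Cr^{\epsilon_1}$. Take $X=\partial\OM$ in Theorem~\ref{T:quant} and, for a large $j_0$, put
\[
\Phi=\|z\|^2+\sum_{j\ge j_0}j^{-2}\,\Phi_{2^{-j}} .
\]
This function is bounded and psh on $\OM$. Where $\delta_\OM\le2^{-j}$, the Levi form of the $j$-th term is at least $cj^{-3}2^{2j\epsilon_1}\|v\|^2\ge c'2^{2j\epsilon}\|v\|^2$. So (2) holds.

The converse is an estimate of the type in \cite{DF79,Sib81}; we give the short argument. Let $\Phi$ be as in (2), and let $f:\D\to\OM$ be holomorphic. Since $\Phi$ is bounded, the Riesz mass of $\Phi\circ f$ on $\frac12\D$ is bounded independently of $f$. Hence so is the area integral over $\frac12\D$ of $\|f'\|^2(-\psi\circ f)^{-2\epsilon/\eta}$. The logarithm of this function is subharmonic. The sub-mean-value inequality therefore gives $\|f'(0)\|\le C\delta_\OM(f(0))^{\epsilon}$, which is (1).

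Finally, Straube \cite{Str97} proved that, on a bounded pseudoconvex domain with Lipschitz boundary, a function as in (2) yields the estimate
\[
\|\alpha\|_{W^{\epsilon}(\OM)}\le C\big(\|\dbar\alpha\|_{L^2}+\|\dbar^*\alpha\|_{L^2}\big)
\]
for all $(0,q)$-forms $\alpha$, $q\ge1$, in the domains of $\dbar$ and $\dbar^*$.
\end{proof}

\section{An example}\label{S:example}

We prove Proposition~\ref{P:example}. The domain is a Hartogs domain of the kind that Sibony \cite{Sib87} used to separate property (P) from the absence of discs. We choose its parameters so that the Kobayashi metric can be estimated.

For $j\ge1$, let $Z_j$ be the set of points $a$ of $2^{-j}\big((\frac12+\Z)+i(\frac12+\Z)\big)$ with $|a|<2$. Put
\[
r_j=\exp(-Kj^24^j),\qquad m_j=r_j^{\,j},
\]
where $K\ge1$ is a constant to be fixed below. Call the closed discs $\{|z-a|\le r_j\}$, $a\in Z_j$, the \emph{holes of level $j$}. No hole contains $0$. Fix a smooth $\vartheta\ge0$ with support in $\D$ and integral $1$. Let $\phi$ be the logarithmic potential of the density
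\[
\sum_{j\ge1}\sum_{a\in Z_j}m_jr_j^{-2}\,\vartheta\big((z-a)/r_j\big).
\]
The series converges with all its derivatives, so $\phi$ is smooth and subharmonic on $\C$. Choose a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,1/4]$, $\chi'>0$ on $(1/4,\infty)$, and $\chi(1)=1$. Define
\[
\OM=\big\{(z,w)\in\C^2:|w|^2e^{2\phi(z)}+\chi(|z|^2)<1\big\}.
\]
This is a bounded domain with a smooth psh defining function. It is strongly pseudoconvex along the circle $\{|z|=1,\ w=0\}$.

\medskip
\noindent\textbf{The estimate for $\MM_\OM$.}
In a neighbourhood of that circle, $\kappa_\OM(\cdot\,;v)\ge c\delta_\OM^{-\epsilon}\|v\|$ for some $\epsilon>0$ \cite{Cho}. It thus suffices to bound $\|F'(0)\|$ for holomorphic maps $F=(F_1,F_2):\D\to\OM$ with $\delta_\OM(F(0))\le\delta$, $|F_1(0)|\le1-c$ and $|F_2(0)|\ge c$. The function
\[
u=\log|w|+\phi(z)-\tfrac12\log\big(1-\chi(|z|^2)\big)
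\]
is negative on $\OM$, is a sum of three psh functions, and satisfies $u(F(0))\ge-C\delta$. By Jensen's formula, the Riesz mass of $u\circ F$ on $\frac34\D$ is at most $C_4\delta$. The same is then true of $\phi\circ F_1$.

Let $j$ be the largest index with $m_j>C_4\delta$. Then $F_1(\frac34\D)$ contains no hole of level $j$, and hence no disc of radius $2^{1-j}$. By Bloch's theorem, $|F_1'|\le C2^{-j}$ on $\frac12\D$. The radius of the fibre of $\OM$ over $z$ is Lipschitz on $\{|z|\le1-c/2\}$. So, for small $\delta$,
\[
|F_2|\le|F_2(0)|+C(2^{-j}+\delta)\qquad\text{on }\tfrac12\D .
\]
The Schwarz--Pick lemma gives $|F_2'(0)|\le C(2^{-j}+\delta)\le C2^{-j}$. By the choice of $j$, we have $\log(1/\delta)\le Cj^34^j$ and $j\le C\log\log(1/\delta)$. Therefore
\[
\|F'(0)\|\le C2^{-j}\le C\big(\log(1/\delta)\big)^{-1/2}\big(\log\log(1/\delta)\big)^{3/2},
\]
which is the required estimate.

\medskip
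\noindent\textbf{Failure of property (P).}
Remove from $\frac12\D$ the holes of levels at most $n$, and let $D_n$ be the component of the remainder that contains $0$. It is regular for the Dirichlet problem. Let $\omega_n$ be its harmonic measure at $0$. Comparison with $\log(3/|z-a|)/\log(3/r_j)$ shows that the holes have total $\omega_n$-measure at most
\[
\sum_j\sum_{a\in Z_j}\frac{\log(3/|a|)}{\log(3/r_j)}\le\sum_j\frac{C4^j}{Kj^24^j}.
\]
Fix $K$ so that this is at most $1/2$. Then $\int|z|^2\,d\omega_n\ge1/8$.

Let $h_n$ be the harmonic function on $D_n$ with boundary values $\phi$. Since $\sup_{D_n}\Delta\phi\to0$, we have $0\le h_n-\phi\to0$ uniformly. So the graphs $w=e^{-h_n-ih_n^*}$, where $h_n^*$ is any local harmonic conjugate, approach $\partial\OM$ uniformly.

Suppose that $\Phi$ is as in the definition of property (P) for $\partial\OM$, with constant $B$. Averaging over rotations of $w$, we may assume that $\Phi$ depends only on $(z,|w|)$. For large $n$, restriction to the graphs above shows that
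\[
z\longmapsto\Phi\big(z,e^{-h_n(z)}\big)-\tfrac B2|z|^2
\]
is subharmonic on $D_n$ and continuous on $\overline{D_n}$. Hence $\frac B2\int|z|^2\,d\omega_n\le1$, and so $B\le16$. Thus $\partial\OM$ does not have property (P), and Proposition~\ref{P:example} is proved.\qed

\end{document}
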